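\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ppi}{\boldsymbol{\pi}}

\begin{document}

\title{A short proof of convergence for the hunger game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Propp showed that the hunger game on a finite irreducible Markov chain
approximates the stationary distribution with discrepancy $O(N^{-1})$
after $N$ steps.
We prove this in three short paragraphs, starting from the definitions.
After the largest possible multiple of the stationary distribution
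is subtracted from the firing vector, what remains vanishes at one vertex,
and a single inequality along edges bounds it at all the others.
No eigenvalues, matrix inverses, compactness, or theorems about
Markov chains are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Deterministic imitations of Markov chains go back to Engel's abacus
\cite{engel} of the 1970s, a form of what is now called chip-firing
\cite{bls,bl}.
Holroyd and Propp \cite{hp} later showed that rotor-routing reproduces
the stationary distribution of a finite chain with error $O(N^{-1})$
after $N$ steps, where random simulation typically has error
of order $N^{-1/2}$.

In 2021, Li and Propp \cite{lp} introduced a greedy relative of these models,
the \emph{hunger game}.
Their main result \cite[Theorem 5.1]{lp} is that it too has error $O(N^{-1})$,
for every finite irreducible chain and every initial hunger vector.
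Their proof, the only one we know of, first bounds hunger in two lemmas.
It then uses the simplicity of the zero eigenvalue of the Laplacian
to invert the Laplacian on a hyperplane,
and estimates how much the inverse can stretch distances.
Huang and Tian \cite{ht} have since settled the period and tiling
conjectures of \cite{lp}.

Here we give a proof that uses only the equation $\ppi P=\ppi$
and the existence of paths between vertices.
The idea is that a vertex to which the chip never fires
can be fed only a bounded amount,
so its in-neighbors are fired to only boundedly often,
and likewise for theirs.
This principle is familiar from termination arguments for chip-firing
\cite{tardos,bls,bl}, and a qualitative form of it appears in
\cite[Lemma 4.1]{lp}.
It seems not to apply to an irreducible chain,
where the chip fires to every vertex infinitely often.
But subtracting a real multiple of $\ppi$ from the firing vector
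does not alter its effect on hunger,
and the right multiple makes one entry vanish.
This is a real-valued version of the removal of period vectors
by Bj\"orner and Lov\'asz \cite[Lemma 4.3]{bl};
related comparisons are made for rational chains in
\cite[Proposition 7.3]{lp} and \cite{ht}.
Our contribution is the observation that these two old devices
give the whole theorem.

In Section~\ref{section: preliminaries} we recall the rules of the game,
and in Section~\ref{section: stationary} we give the complete proof.
Section~\ref{section: hitting}, on which that proof does not depend,
improves the constant and rederives the estimates of \cite{lp}
for hitting probabilities and absorption times.
We end in Section~\ref{section: comments} by comparing our argument
with the original.

\section{Preliminaries}\label{section: preliminaries}

Let $P$ be the transition matrix of a Markov chain
with states $1,\dots,n$, which we also call vertices.
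Its entries need not be rational.
Let $p$ be the smallest positive entry of $P$, and put $H=P-I$.
There is an \textbf{edge} from $i$ to $j$ when $P_{ij}>0$,
and the chain is \textbf{irreducible} if there is a directed path
from every vertex to every other.
A \textbf{stationary distribution} is a nonnegative row vector $\ppi$
with entries summing to $1$ and $\ppi P=\ppi$, that is, $\ppi H=\mathbf{0}$.
We write $\|\cdot\|$ for the $L^1$ norm.

The \textbf{hunger game} starts from an arbitrary row vector
$\hh^{(0)}\in\R^n$, whose $i$th entry is the \textbf{hunger} of vertex $i$.
Each step selects a vertex $i$ of greatest hunger,
the lowest-indexed one if there are several,
and adds row $i$ of $H$ to the hunger vector.
Thus $i$ loses $1$, and then each vertex $j$ gains $P_{ij}$.
We say that the chip \textbf{fires} to $i$.
Let $\hh^{(N)}$ be the hunger vector after $N$ steps,
and let the \textbf{firing vector} $\vv^{(N)}$ count
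the firings to each vertex during those steps.
The entries of $\vv^{(N)}$ sum to $N$, and
\begin{equation}\label{eq: balance}
    \hh^{(N)}-\hh^{(0)}=\vv^{(N)}H.
\end{equation}

Adding the same constant to every hunger does not affect
which vertices are selected.
We therefore assume throughout, without loss of generality, that
\emph{every initial hunger is at least $1$}.
Let $M\geq n$ be the total hunger, which no firing changes.
For instance, the game started from $\mathbf{0}$
becomes the game started from $[1,\dots,1]$, with $M=n$.

\section{Stationary distributions}\label{section: stationary}

The following is the main theorem of \cite{lp}, with an explicit constant.

\begin{theorem}\label{theorem: main}
For any hunger game on a finite irreducible Markov chain
with stationary distribution $\ppi$,
there is a constant $C$ such that
\[
    \left\|\frac{1}{N}\vv^{(N)}-\ppi\right\|\leq\frac{C}{N}
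    \qquad\text{for all } N\geq 1.
\]
In particular, $\frac1N\vv^{(N)}$ converges to $\ppi$.
One may take $C=2n^2M/p^n$.
\end{theorem}

\begin{proof}
The hungriest vertex always has hunger at least $M/n\geq1$.
A firing takes at most $1$ from that vertex and nothing from the others,
so no hunger ever becomes negative. As the total is $M$,
\begin{equation}\label{eq: bounded}
    0\leq \hh^{(N)}_j\leq M \qquad\text{for all $j$ and $N$.}
\end{equation}

Fix $N$, and write $\vv^{(N)}=t\ppi+\ww$
with $t$ as large as possible subject to $\ww\geq\mathbf{0}$.
Then $\ww_k=0$ for some $k$.
Since $\ppi H=\mathbf{0}$, equation \eqref{eq: balance} gives
$\ww P-\ww=\hh^{(N)}-\hh^{(0)}$, whose entries are at most $M$.
So for every edge from $i$ to $j$,
\[
    p\,\ww_i\leq(\ww P)_j\leq \ww_j+M.
\]
By induction on $d$, it follows that $\ww_i\leq dM/p^d$
whenever there is a path of length $d$ from $i$ to $k$.
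Every $i$ has such a path with $d<n$, so $\|\ww\|\leq n^2M/p^n$.

Finally, summing the entries of $\vv^{(N)}=t\ppi+\ww$ gives $N=t+\|\ww\|$.
Hence $\vv^{(N)}-N\ppi=\ww-\|\ww\|\ppi$, which has norm at most $2\|\ww\|$.
\end{proof}

\begin{remark}\label{remark: unique}
We did not assume that $\ppi$ is unique.
Uniqueness follows from the theorem, since a sequence has only one limit.

The proof also covers the extension in \cite[Remark 5.2]{lp}
to any finite chain with a unique stationary distribution.
Indeed, $t$ is the minimum of $\vv^{(N)}_i/\ppi_i$ over those $i$
with $\ppi_i>0$, so we may choose $k$ with $\ppi_k>0$.
The vertices reachable from a given $i$ form a finite chain of their own,
and so support a stationary distribution, which must be $\ppi$.
Thus $k$ is reachable from $i$, which is all that we used irreducibility for.
\end{remark}

\begin{example}\label{example: path}
Consider simple random walk on a path with three vertices, for which
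\[
    P=\begin{bmatrix}0&1&0\\ \frac12&0&\frac12\\ 0&1&0\end{bmatrix},
    \qquad \ppi=\left[\tfrac14,\tfrac12,\tfrac14\right].
\]
From $\hh^{(0)}=[1,1,1]$ the chip fires to $1,2,3,2$ and then repeats.
After seven steps we have $\vv^{(7)}=[2,3,2]$
and $\hh^{(7)}=\left[\frac12,2,\frac12\right]$.
The proof takes $t=6$ and $\ww=\left[\frac12,0,\frac12\right]$, with $k=2$.
As far as hunger is concerned, the seven firings amount to half a firing
to each endpoint and none to the middle vertex.
The discrepancy is
$\vv^{(7)}-7\ppi=\ww-\ppi=\left[\frac14,-\frac12,\frac14\right]$.
\end{example}

\section{Hitting probabilities and absorption times}\label{section: hitting}

In this section we allow ourselves two textbook facts \cite{norris}.
In a finite chain, a set that can be reached from every state
has finite expected hitting times;
and hitting probabilities and expected hitting times
satisfy the equations obtained by conditioning on the first step.
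Multiplying \eqref{eq: balance} by a column vector $f$ gives
\begin{equation}\label{eq: test}
    \hh^{(N)}f-\hh^{(0)}f=\sum_i\vv^{(N)}_i(Hf)_i.
\end{equation}
If $f\geq0$, then both products on the left lie in $[0,M\max_if_i]$,
by \eqref{eq: bounded}, whose proof applies to every finite chain.
The choices of $f$ below are those that Holroyd and Propp \cite{hp}
use for rotor walks; see also the formula of Lov\'asz and Winkler \cite{lw}
for the exit frequencies of a stopping rule.

For an irreducible chain, let $m_{ik}$ be the expected hitting time
of $k$ from $i$, with $m_{kk}=0$, and let $K=\max_i\sum_k\ppi_km_{ik}$.
(The sum is in fact independent of $i$.
It is Kemeny's constant, which plays a similar role in
Hunter's perturbation bounds \cite{hunter}.)

\begin{proposition}\label{proposition: kemeny}
In Theorem~\ref{theorem: main} one may take $C=2KM$.
\end{proposition}

\begin{proof}
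Fix $k$ and let $f_i=m_{ik}$.
Then $(Hf)_i=-1$ for $i\neq k$,
and $\ppi Hf=0$ forces $\ppi_k(Hf)_k=1-\ppi_k$.
Multiplying \eqref{eq: test} by $-\ppi_k$ and using $\hh^{(N)}f\geq0$, we get
\[
    N\ppi_k-\vv^{(N)}_k
    =\ppi_k\bigl(\hh^{(0)}f-\hh^{(N)}f\bigr)
    \leq\ppi_k\sum_i\hh^{(0)}_im_{ik}.
\]
The right sides are nonnegative and sum over $k$ to at most $KM$.
The entries of $N\ppi-\vv^{(N)}$ sum to $0$,
so its norm is twice the sum of its positive entries.
\end{proof}

Now take a finite chain in which every state can reach an absorbing state,
and fix a non-absorbing state $s$.
Discard the states that cannot be reached from $s$,
and let $U$ be the set of remaining absorbing states.
For the chain started at $s$, let $\alpha_u$ be the probability
of absorption at $u\in U$, and let $\tau$ be the expected absorption time.
The \textbf{rerouted chain} of \cite{lp} is obtained by sending
each state of $U$ to $s$ with probability $1$.
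The next statement recovers \cite[Theorems 6.3 and 6.5]{lp}.

\begin{theorem}\label{theorem: absorbing}
For any hunger game on the rerouted chain,
let $R_N=\sum_{u\in U}\vv^{(N)}_u$.
Then $R_N>0$ for all large $N$, and for each $u\in U$,
\[
    \frac{\vv^{(N)}_u}{R_N}=\alpha_u+O(N^{-1}),
    \qquad
    \frac{N}{R_N}-1=\tau+O(N^{-1}).
\]
\end{theorem}

\begin{proof}
In the original chain started at $i$,
let $f_i$ be the probability of absorption at $u$
and let $g_i$ be the expected absorption time. Put $G=\max_ig_i$.
With $H$ taken from the rerouted chain,
we have $(Hf)_i=0$ and $(Hg)_i=-1$ for $i\notin U$,
while $(Hf)_i=\alpha_u-f_i$ and $(Hg)_i=\tau$ for $i\in U$.
Applying \eqref{eq: test} to $f$ and to $g$ yields
\[
    \bigl|\alpha_uR_N-\vv^{(N)}_u\bigr|\leq M,
    \qquad
    \bigl|(\tau+1)R_N-N\bigr|\leq MG.
\]
For $N\geq2MG$ the second inequality gives $R_N\geq N/(2\tau+2)$.
Dividing both inequalities by $R_N$ completes the proof.
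\end{proof}

\section{Comments}\label{section: comments}

Our proof shares with \cite{lp} the identity \eqref{eq: balance}
and the fact that hunger is bounded.
Once the initial hungers are shifted to be at least $1$,
the minimal-counterexample argument and the separate upper bound of
\cite[Lemmas 3.1 and 3.2]{lp} reduce to the remark
that a fixed amount of nonnegative mass is being moved around.
In this form the game resembles the cash-passing algorithm
of Abiteboul, Preda, and Cobena \cite{apc},
in which a vertex distributes all of its cash rather than one unit.
Greed is used only to find a vertex with hunger at least $1$,
so our results hold for any rule that always selects such a vertex.

The main difference is that we never invert $H$.
The original proof needs to know that $0$ is a simple eigenvalue,
and then needs a bound $\|\xx\|\leq c\|\xx H\|$
for vectors $\xx$ with entries summing to $0$.
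This second step takes some care.
The value of $c$ given in \cite{lp}, the maximum of $1/|\lambda|$
over the nonzero eigenvalues of $H$, can be too small in the $L^1$ metric:
for the directed $4$-cycle it is $1/\sqrt2$,
yet $\xx=[1,1,-1,-1]$ has $\|\xx\|=\|\xx H\|=4$.
The argument is repaired by using the operator norm of the inverse instead.

The proof of Theorem~\ref{theorem: main} replaces both steps
with the inequality $p\,\ww_i\leq\ww_j+M$,
and obtains the uniqueness of $\ppi$ as a consequence rather than using it.
It can be read as a quantitative form of the classical uniqueness proof,
in which one subtracts as much as possible of one stationary vector
from another and follows the resulting zero backward along edges.
The price is a constant that may be exponentially large in $n$.
When the size of the constant matters,
Proposition~\ref{proposition: kemeny} should be used instead.

\end{document}
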